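\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\centerline{\sc A short proof of uniqueness}
\centerline{\sc for nonlinear Fokker--Planck--Kolmogorov equations}

\vskip 4 ex

We give a short proof of the uniqueness theorem of Manita, Romanov and Shaposhnikov
for nonlinear Fokker--Planck--Kolmogorov equations with a non-degenerate H\"older diffusion matrix
and an unbounded Borel drift. One of its growth assumptions turns out to be superfluous.
An example shows that the weight printed in another one needs a correction.

\vskip 2 ex
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{\sc Introduction.}

Consider the Cauchy problem
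\begin{equation}\label{e1}
\partial_t\mu=\partial_{x_i}\partial_{x_j}(a^{ij}(x,t)\mu)-\partial_{x_i}(b^i(\mu,x,t)\mu),
\quad \mu|_{t=0}=\nu,
\end{equation}
for a flow of probability measures $(\mu_t)_{t\in[0,T]}$ on $\mathbb{R}^d$, which we identify with the
measure $\mu=\mu_t(dx)\,dt$. All coefficients are Borel in $(x,t)$, and the matrix
$A=(a^{ij})$ is symmetric and positive definite.

Our aim is a simple proof of \cite[Theorem 3.1]{MRS}. That theorem gives uniqueness for (\ref{e1}), under
Lyapunov type conditions, when $A$ is locally H\"older in $x$ and $b$ has an Osgood modulus of continuity
in a weighted total variation norm. We take the last hypothesis in the form in which the proof in \cite{MRS}
uses it. The printed form implies this one if the ellipticity function $\lambda$ is bounded above;
for unbounded $\lambda$ the printed statement is false, as we show by an example.
The two further uniqueness theorems of \cite{MRS}, for degenerate and for solution-dependent diffusion matrices,
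concern a Kantorovich type metric and are not treated here.

The study of such equations goes back to McKean \cite{M} and Funaki \cite{Fun}; see \cite{BS} for a survey.
We know of three approaches to uniqueness in total variation.
The original proof \cite{MRS} follows Holmgren's method. It needs smooth approximations of the coefficients that
preserve a Lyapunov function, two families of cut-off functions, the existence of densities,
a weighted maximum principle and an integral gradient bound for the adjoint problem.
Bogachev, R\"ockner and Shaposhnikov \cite{BRS} bound the relative entropy of two solutions of linear equations
by a quadratic distance between the drifts, and then apply the weighted Pinsker inequality of \cite{BV}.
Their argument rests on the Sobolev regularity and positivity of densities and assumes that $A$ is locally Lipschitz.
Finally, for McKean--Vlasov SDEs similar bounds follow from Girsanov's theorem, see
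Mishura and Veretennikov \cite{MV}, Lacker \cite{L}, Mehri and Stannat \cite{MS}.
To transfer them to (\ref{e1}) one needs the superposition principle (see \cite{BRS21})
and uniqueness for the martingale problem.

As in \cite{BRS}, we deduce the theorem from an estimate for linear equations, and as in \cite{MRS} we use
a solution $f$ of the adjoint problem. The difference lies in the test functions.
Given two solutions $\mu$, $\sigma$ and a Lyapunov function $W$, we test
$$
\mu \ \text{ with } \ (1-f-\varepsilon W)_+^3, \qquad \sigma \ \text{ with } \ (1+f-\varepsilon W)_+^3,
$$
where $z_+=\max\{z,0\}$. These functions have compact support, so no cut-off is needed.
By convexity, the terms containing $\nabla f$ are absorbed pointwise, and $f$ also drops out of the sum of
the initial terms. Thus $f$ does not appear in the resulting inequality, and the only bound on it that we use
is $|f|\le 1/2$. The one external tool, also used in \cite{MRS}, is the solvability of a uniformly parabolic
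equation with bounded H\"older coefficients. Neither densities nor stochastic processes are needed.

Each ingredient has a history. Subtracting $\varepsilon W$ is the usual device of Phragm\'en--Lindel\"of arguments.
Completing the square for a nonlinear function of $f$ is familiar from log-Harnack inequalities \cite{RW}.
Dual formulas for divergences are combined with convexity in, for example, \cite{LS}.
The quantity we estimate is, up to a factor, the square of Le Cam's distance \cite{LC}.

We now fix the terminology. For a vector field $b$ put
$L_bu=a^{ij}\partial_{x_i}\partial_{x_j}u+b^i\partial_{x_i}u$.
A function is called locally bounded if it is bounded on $B\times[0,T]$ for every ball $B$; all coefficients below
will have this property. A flow of probability measures $\mu$ is a {\it solution for $L_b$} with initial value $\nu$ if
\begin{equation}\label{r1}
\int\varphi\,d\mu_s=\int\varphi\,d\nu+\int_0^s\int L_b\varphi\,d\mu_t\,dt,
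\qquad \varphi\in C_0^\infty(\mathbb{R}^d),\ s\in[0,T].
\end{equation}
It solves (\ref{e1}) if this holds for $L_\mu:=L_{b(\mu)}$. By uniform approximation, (\ref{r1}) extends to
$\varphi\in C^2_0(\mathbb{R}^d)$, and $\int\varphi\,d\mu_t$ is continuous in $t$ for every
continuous $\varphi$ with compact support.

Call a function $u$ on $\mathbb{R}^d\times[0,s]$ {\it regular} if $u$, $\nabla u$, $D^2u$ are continuous in $(x,t)$
and $u(x,t)=u(x,0)+\int_0^t\partial_tu(x,\tau)\,d\tau$, where $\partial_tu$ is Borel, locally bounded and
continuous in $x$. If $u$ is regular and vanishes for $x$ outside a ball, then
\begin{equation}\label{r2}
\int u(x,s)\,d\mu_s=\int u(x,0)\,d\nu+\int_0^s\int(\partial_tu+L_bu)\,d\mu_t\,dt.
\end{equation}
Indeed, for a partition $(t_k)$ of $[0,s]$ the increment of $\int u\,d\mu_t$ over $[t_k,t_{k+1}]$ equals
$$
\int_{t_k}^{t_{k+1}}\Bigl(\int\partial_tu(\,\cdot\,,t)\,d\mu_{t_{k+1}}+\int L_b[u(\,\cdot\,,t_k)]\,d\mu_t\Bigr)dt
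$$
by (\ref{r1}), and dominated convergence gives (\ref{r2}) as the mesh tends to zero.

Section 2 contains the linear estimate, Section 3 the uniqueness theorem,
and Section 4 the example mentioned above.

\section{\sc Comparison lemma}

The assumption on the diffusion matrix is that of \cite{MRS}.

\, (H1) \, $A(x,t)\ge\lambda(x)I$ with a continuous function $\lambda>0$, and for every ball $B$ there are
$\gamma>0$ and $\kappa\in(0,1]$ such that $|a^{ij}(x,t)-a^{ij}(y,t)|\le\gamma|x-y|^\kappa$
whenever $x,y\in B$ and $t\in[0,T]$.

We use the following result of Schauder theory \cite[Theorem 2.8 and Remark 2.9]{KP}.
{\it Let $\mathcal{L}=q^{ij}\partial_{x_i}\partial_{x_j}+h^i\partial_{x_i}$ have bounded Borel coefficients on
$\mathbb{R}^d\times[0,s]$ that are H\"older in $x$ of order $\kappa\in(0,1)$ uniformly in $t$, and let $(q^{ij})$ be
symmetric and uniformly positive definite. Then for every $\psi\in C_0^\infty(\mathbb{R}^d)$
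there is a continuous function $f$ with}
\begin{equation}\label{adj}
f(x,t)=\psi(x)+\int_t^s\mathcal{L}f(x,\tau)\,d\tau,
\qquad \sup_{t\le s}\|f(\,\cdot\,,t)\|_{C^{2+\kappa}(\mathbb{R}^d)}<\infty.
\end{equation}

By the Arzel\`a--Ascoli theorem $\nabla f$ and $D^2f$ are continuous in $(x,t)$, so $f$ is regular.
The maximum principle $|f|\le\max|\psi|$ holds with its usual proof. Namely, for large $N$ and all $\eta>0$ the function
$w=\pm f-\eta\ln(1+|x|^2)-\eta N(s-t)$ satisfies $\partial_tw+\mathcal{L}w\ge\eta$.
If it had its maximum at $(x_0,t_0)$ with $t_0<s$, then $\limsup_{t\downarrow t_0}\mathcal{L}w(x_0,t)\le0$,
and $w(x_0,\,\cdot\,)$ would increase strictly just after $t_0$. Hence $w\le\max|\psi|$, and we let $\eta\to0$.

\begin{lemma}\label{lem}
Let $A$ satisfy {\rm (H1)} and let $A$, $b$, $c$ be locally bounded. Let $\mu$ and $\sigma$ be solutions for
$L_b$ and $L_c$ with the same initial value $\nu$. Assume that $(L_bW)_+\in L^1(\mu+\sigma)$ for some
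nonnegative $W\in C^2(\mathbb{R}^d)$ with $\lim_{|x|\to\infty}W(x)=+\infty$.
Fix $s\in(0,T]$ and write $\mu_s-\sigma_s=r\cdot(\mu_s+\sigma_s)$ with a Borel function $|r|\le1$. Then
$$
\int r^2\,d(\mu_s+\sigma_s)\le 2E, \quad\text{where}\quad
E=\int_0^s\int|A^{-1/2}(b-c)|^2\,d\sigma_t\,dt.
$$
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(\mathbb{R}^d)$ with $|\psi|\le1/2$, a number $\varepsilon>0$ and a vector field
$h\in C_0^\infty(\mathbb{R}^{d+1};\mathbb{R}^d)$. Let $B$ be a closed ball outside which $\varepsilon W\ge2$,
let $\pi$ be the nearest point projection onto $B$, and put $Q=B\times[0,s]$.
Applying (\ref{adj}) with the matrix $A(\pi(x),t)$ and the drift $h$, we get a regular function $f$ such that
$$
f(\,\cdot\,,s)=\psi, \qquad |f|\le1/2, \qquad \partial_tf+L_hf=0 \ \text{ on } Q.
$$
The function $\Phi(z)=z_+^3$ is convex and of class $C^2$, and
$$
0\le\Phi'(z)\le7, \quad \Phi'(z)^2\le6\Phi''(z) \quad\text{for } z\le3/2.
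$$
Let $g$ be either of the functions $1\pm f-\varepsilon W$. Then $g\le3/2$, and $\Phi(g)$ is regular
and vanishes outside $Q$. For any vector field $v$ we have on $Q$
\begin{equation}\label{key}
\begin{split}
(\partial_t+L_v)\Phi(g)
&=\Phi''(g)|A^{1/2}\nabla g|^2+\Phi'(g)\langle v-h,\nabla g\rangle-\varepsilon\Phi'(g)L_hW\\
&\ge-\tfrac32|A^{-1/2}(v-h)|^2-7\varepsilon(L_hW)_+.
\end{split}
\end{equation}
Here we used $p^2/6-pq\ge-3q^2/2$ with $p=\Phi'(g)|A^{1/2}\nabla g|$ and $q=|A^{-1/2}(v-h)|$.

Write (\ref{r2}) for $\mu$ with $u=\Phi(1-f-\varepsilon W)$ and for $\sigma$ with $u=\Phi(1+f-\varepsilon W)$,
and add the two identities. At time $s$ these test functions are at most $(1-\psi)^3$ and $(1+\psi)^3$.
At time $0$ their sum is at least $2\Phi(1-\varepsilon W)$ by convexity. Hence (\ref{key}), with $v=b$ and $v=c$, gives
\begin{multline*}
\int(1-\psi)^3\,d\mu_s+\int(1+\psi)^3\,d\sigma_s\\
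\ge 2\int\Phi(1-\varepsilon W)\,d\nu-7\varepsilon\int_Q(L_hW)_+\,d(\mu+\sigma)\\
-\frac32\int_Q|A^{-1/2}(b-h)|^2\,d\mu-\frac32\int_Q|A^{-1/2}(c-h)|^2\,d\sigma.
\end{multline*}
This inequality does not contain $f$. Since $C_0^\infty$ is dense in $L^2$ of any finite Borel measure, we may
let $h\to b$ in $L^2(Q,\mu+\sigma)$. As $A^{-1}$ and $\nabla W$ are bounded on $Q$, the inequality
remains true with $h=b$. Now let $\varepsilon\to0$. Since $(L_bW)_+\in L^1(\mu+\sigma)$, we obtain
\begin{equation}\label{dual}
\int(1-\psi)^3\,d\mu_s+\int(1+\psi)^3\,d\sigma_s\ge2-\frac32E.
\end{equation}

By approximation in $L^1(\mu_s+\sigma_s)$, (\ref{dual}) holds for all Borel $\psi$ with $|\psi|\le1/2$.
Its left-hand side equals $\int[1+3\psi^2-r(3\psi+\psi^3)]\,d(\mu_s+\sigma_s)$. For $\psi=r/2$ this is
$$
2-\int\Bigl(\frac34r^2+\frac18r^4\Bigr)\,d(\mu_s+\sigma_s),
$$
and the lemma follows.
\end{proof}

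\section{\sc Uniqueness for a non-degenerate diffusion matrix.}

Fix a continuous function $V\ge1$. Let $\mathcal{M}_T(V)$ be the class of flows of probability measures with
$\sup_{t\le T}\int V\,d\mu_t<\infty$. For a signed measure $m$ put $\|m\|_W=\int W\,d|m|$.
In the following conditions the inequalities are required for all $\mu,\sigma\in\mathcal{M}_T(V)$ and all
$(x,t)\in\mathbb{R}^d\times[0,T]$, with positive constants $\alpha(\mu)$ and $\beta(\mu)$.

\, (H2) \, For some positive $W\in C^2(\mathbb{R}^d)$ tending to $+\infty$ at infinity,
$W/\sqrt V$ is bounded and $L_\mu W\le\alpha(\mu)W$.

\, (H3) \, For some continuous increasing function $G$ on $[0,+\infty)$ with $G(0)=0$,
$$
\bigl|A(x,t)^{-1/2}\bigl(b(\mu,x,t)-b(\sigma,x,t)\bigr)\bigr|\le\sqrt{V(x)}\,G(\|\mu_t-\sigma_t\|_W).
$$

\, (H4) \, For some positive $U\in C^2(\mathbb{R}^d)$ tending to $+\infty$ at infinity,
$$
\frac{W^2|b(\mu)|^2}{\lambda}+\frac{|A^{1/2}\nabla U|^2}{U^2}+\frac{|L_\mu U|}{U}\le\beta(\mu)V.
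$$

\begin{theorem}\label{th}
Under conditions {\rm (H1)--(H4)} and
$$
\int_{0+}\frac{du}{G^2(\sqrt u)}=+\infty,
$$
any two solutions of {\rm (\ref{e1})} that belong to $\mathcal{M}_T(V)$ coincide.
\end{theorem}

\begin{remark}\rm
Conditions (H1), (H2), (H4) are exactly those of \cite{MRS}. Our (H3) is the inequality applied in the proof
given there, while the printed hypothesis is
\begin{equation}\label{printed}
\lambda(x)^{-1}|b(\mu,x,t)-b(\sigma,x,t)|\le\sqrt{V(x)}\,G(\|\mu_t-\sigma_t\|_W).
\end{equation}
We have $|A^{-1/2}\xi|\le\lambda^{-1/2}|\xi|$. So if $\lambda\le M$ (the matrix $A$ may still be unbounded),
then (\ref{printed}) implies (H3) with $\sqrt M\,G$ in place of $G$. For arbitrary $\lambda$, (H3) follows from
(\ref{printed}) with $\lambda^{-1/2}$ in place of $\lambda^{-1}$. Section 4 shows that (\ref{printed}) itself
is not enough in that case.
\end{remark}

\begin{example}\label{ex}\rm
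Let $A$ be bounded and satisfy (H1) with a constant $\lambda$. Let $b(\mu,x,t)=\int K(x,y)\,\mu_t(dy)$, where
$K$ is Borel and, for some $n>0$,
$$
|K(x,y)|\le C(1+|x|^n)(1+|y|^n), \quad \langle K(x,y),x\rangle\le C(1+|x|^2)(1+|y|^n).
$$
The theorem applies with $W=U=(1+|x|^2)^{n/2}$, $V=W^4$ and a linear function $G$.
It gives uniqueness among flows with bounded moments of order $4n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th}]
We first check that the coefficients are locally bounded. For $b(\mu)$ this is immediate from (H4).
Since $U$ is not constant on any line, some gradients $e_k=\nabla U(x_k)$, $k=1,\dots,d$, form a basis
of $\mathbb{R}^d$. By (H4) the numbers $\langle A(x_k,t)e_k,e_k\rangle$ are bounded in $t$.
By (H1) the functions $\langle Ae_k,e_k\rangle=|A^{1/2}e_k|^2$ are then locally bounded, and hence so is $A$.

Let $\mu,\sigma\in\mathcal{M}_T(V)$ solve (\ref{e1}), and put $D(t)=\|\mu_t-\sigma_t\|_W$.
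Below, $C$ denotes constants independent of $s$ and $t$.
The function $D$ is bounded, because $W\le C\sqrt V\le CV$. It is Borel, being the supremum of the continuous
functions $\int\varphi\,d(\mu_t-\sigma_t)$ over $\varphi\in C_0^\infty(\mathbb{R}^d)$ with $|\varphi|\le W$.

By (H2) we have $L_\mu W\le CV$, so Lemma \ref{lem} applies with $b=b(\mu)$ and $c=b(\sigma)$.
The Cauchy--Schwarz inequality, the lemma, the bound $W^2\le CV$ and (H3) give
\begin{multline*}
D(s)^2=\Bigl(\int W|r|\,d(\mu_s+\sigma_s)\Bigr)^2\le 2E\int W^2\,d(\mu_s+\sigma_s)\\
\le C\int_0^sG^2(D(t))\,dt=:F(s).
\end{multline*}
Thus $F'\le CG^2(\sqrt F)$ almost everywhere, and
$\int_0^{F(T)}(\eta+G^2(\sqrt u))^{-1}\,du\le CT$ for every $\eta>0$.
Letting $\eta\to0$ we find $F(T)=0$. Hence $D\equiv0$ and $\mu=\sigma$.
\end{proof}

\begin{remark}\rm
Condition (H4) served only to make the coefficients locally bounded, and it can be replaced by that requirement.
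In Example \ref{ex} one can therefore take $V=W^2$, so moments of order $2n$ suffice.
Also, if (H3) is replaced by (\ref{printed}) with an arbitrary $\lambda$, the same proof gives $\mu=\sigma$
as soon as $\sup_t\int\lambda V\,d\sigma_t<\infty$.
\end{remark}

\section{\sc An example of nonuniqueness.}

The following example is not used in the proof. It shows that for unbounded $\lambda$
Theorem \ref{th} fails if (H3) is replaced by (\ref{printed}).

\begin{example}\rm
Let $d=1$ and $T=1$. We use the coordinate $y$ defined by $x=\sinh y$ and set
$$
A=\lambda=\cosh^2y, \quad b=\sinh y+k\cosh y, \quad V=1+y^2, \quad W=U=\sqrt V.
$$
Then $L_b=\partial_y^2+k\partial_y$, and (H1), (H2), (H4) hold for every bounded $k=k(\mu,y,t)$.

Take a nonzero $\chi\in C_0^\infty((0,1))$ and $\delta>0$. Put
$$
p(y,t)=\delta t^6\chi(y-1/t), \quad \varrho^0=\frac{2}{\pi(1+y^2)^2}, \quad \varrho^1=\varrho^0+\partial_yp,
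$$
with $p(y,0)=0$. The function $p$ is smooth and vanishes outside the set
$S=\{(y,t):\,t>0,\ 1/t\le y\le1+1/t\}$. On $S$ we have $\varrho^0\ge t^4/40$ and
$|\partial_tp|+|\partial_yp|+|\partial_y^2p|\le C\delta t^4$.
For small $\delta$ it follows that $\varrho^0/2\le\varrho^1\le2\varrho^0$, and that the functions
$$
k^0=\frac{\partial_y\varrho^0}{\varrho^0}, \qquad k^1=\frac{\partial_y\varrho^1-\partial_tp}{\varrho^1}
$$
are bounded and agree outside $S$. Moreover,
$\partial_t\varrho^j=\partial_y^2\varrho^j-\partial_y(k^j\varrho^j)$ for $j=0,1$.
The flows $\mu^j_t=\varrho^j\,dy$ belong to $\mathcal{M}_T(V)$, have the same initial value, and satisfy
$$
D(t):=\|\mu^1_t-\mu^0_t\|_W\ge\delta t^6\|\chi'\|_{L^1}.
$$
Define $k(\mu,y,0)=k^0$ and, for $t>0$,
$$
k(\mu,y,t)=k^0+(k^1-k^0)\min\bigl\{1,\ \|\mu_t-\mu_t^0\|_W/D(t)\bigr\}.
$$
Then $k(\mu^j)=k^j$, so $\mu^0$ and $\mu^1$ are two different solutions of (\ref{e1}).
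On the other hand, $k(\mu)-k(\sigma)$ vanishes outside $S$, and $1/t\le y$ on $S$. Therefore
$$
\frac{|b(\mu)-b(\sigma)|}{\lambda}=\frac{|k(\mu)-k(\sigma)|}{\cosh y}
\le\frac{Cy^6}{\cosh y}\|\mu_t-\sigma_t\|_W\le C'\|\mu_t-\sigma_t\|_W,
$$
so (\ref{printed}) holds with $G(u)=C'u$.
\end{example}

\end{document}
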